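\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newcommand{\bull}{\hfill $\Box$}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\parskip 5pt

\title{Anderson's orthogonality catastrophe for one-dimensional Schr\"odinger operators with arbitrary background potentials
\thanks{Mathematics Subject Classification (2020): 34L25; 34L40; 81Q10; 81U05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
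We study the overlap of the ground states of two non-interacting Fermi gases in an interval of size $L$, when the one-particle Hamiltonians differ by a compactly supported potential of any sign and strength. The background is any locally integrable potential whose negative part is uniformly locally integrable. On the line, for almost every Fermi energy in the absolutely continuous spectrum of multiplicity two, we prove that the squared overlap is $L^{-\theta_1^2-\theta_2^2+o(1)}$. Here $e^{2\pi i\theta_j}$ are the eigenvalues of the scattering matrix, and the spectral shift function selects the branches. On the half line the corresponding formula holds almost everywhere in the absolutely continuous spectrum. This proves a conjecture of Gebert, K\"uttler, M\"uller and Otte at all these energies. We also show that on the line the conjecture can fail, for arbitrarily weak perturbations, where the multiplicity is one.

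\section{Introduction}
Let $\Omega$ be the line $\R$ or the half line $(0,\infty)$, and consider in $L^2(\Omega)$ the operators
\begin{equation}\label{1.1}
H_s:=-\frac{d^2}{dx^2}+V_0(x)+s\,V(x),\qquad 0\le s\le1 .
\end{equation}
The background $V_0$ and the perturbation $V$ are real, and
\begin{equation}\label{1.2}
V_0\in L^1_{\rm loc}(\overline\Omega),\qquad \sup_{x\in\Omega}\int_x^{x+1}\max(-V_0,0)<\infty,
\end{equation}
\begin{equation}\label{1.3}
V\in L^1(\Omega),\qquad V(x)=0\ \hbox{ for } |x|>b,
\end{equation}
for some $b>0$. On the half line we fix any selfadjoint boundary condition at the origin.

Let $\Omega_L=(x_-,x_+)$ be the box $(-c_0L,L)$ on the line, with $c_0>0$ fixed, and $(0,L)$ on the half line. We impose the Dirichlet condition at the new endpoints. The restriction of $H_s$ to $\Omega_L$ has eigenvalues $\mu_1(s)<\mu_2(s)<\cdots$, with real normalized eigenfunctions $e_j(s)$. Given a Fermi energy $E$, let $N$ be the number of eigenvalues $\mu_j(0)\le E$. The scalar product of the ground states of $N$ fermions with and without the perturbation is
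\begin{equation}\label{1.4}
\mathcal A_L(E):=\det\big((e_i(0),e_j(1))\big)_{i,j=1}^N .
\end{equation}
Anderson \cite{A1,A2} discovered that this overlap tends to zero as a power of $L$. For a point scatterer with phase shift $\delta$ he predicted that $|\mathcal A_L|^2$ behaves as $L^{-\delta^2/\pi^2}$. The effect is basic in the theory of the X-ray edge and of impurities in metals. For derivations at the level of theoretical physics see \cite{ND,RS,Ha}, and see \cite{YY} for several channels.

In \cite{GKM} a power-law upper bound was proven in every dimension. The paper \cite{KOS} deals with the line with $V_0=0$, and it gives upper and lower bounds with different exponents. The exact exponent was obtained in \cite{G} for a point interaction, and in \cite{KnOS} for a magnetic field on a circle. In both cases the determinant has a special algebraic structure. In the localized spectrum of random operators the overlap behaves in a different way \cite{DGM}.

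The best general result is due to Gebert, K\"uttler, M\"uller and Otte \cite{GKMO}; see also \cite{FP}. In dimension one their class of backgrounds is \eqref{1.2}. For bounded $V\ge0$ with compact support, and for almost every $E$, they prove that
\begin{equation}\label{1.5}
|\mathcal A_L(E)|^2\le L^{-\gamma(E)+o(1)},\qquad
\gamma(E):=\frac1{\pi^2}\Big\|\arcsin\frac{|\mathcal S(E)-I|}{2}\Big\|_{\rm HS}^2 ,
\end{equation}
where $\mathcal S(E)$ is the scattering matrix of the pair $H_1,H_0$. They conjecture that $\gamma(E)$ is the true exponent when the scattering phases, appropriately defined, are at most $\pi/2$ in modulus.

In this paper we decide this conjecture on the absolutely continuous spectrum in dimension one, and we also find the exponent for large phases. Put $n=2$ on the line and $n=1$ on the half line, and let $\xi(E)$ be the spectral shift function. For almost every $E$ in the absolutely continuous spectrum of multiplicity $n$ there are real numbers $\theta_j$, unique up to order, such that
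\begin{equation}\label{1.6}
e^{2\pi i\theta_j},\ 1\le j\le n,\ \hbox{ are the eigenvalues of }\mathcal S(E),\qquad
\sum_{j=1}^n\theta_j=-\xi(E),\qquad|\theta_1-\theta_n|<1 .
\end{equation}
We call $\pi\theta_j$ the scattering phases. Theorem \ref{main} states that
\begin{equation}\label{1.7}
\lim_{L\to\infty}\frac{\log|\mathcal A_L(E)|^2}{\log L}=-\sum_{j=1}^n\theta_j^2 .
\end{equation}
The exponent equals $\gamma(E)$ if and only if all the phases are at most $\pi/2$ in modulus. No decay, periodicity or regularity of $V_0$ is required, and the generalized eigenfunctions need not be bounded. For example, \eqref{1.7} holds almost everywhere in the absolutely continuous spectrum of periodic backgrounds and, almost surely, of ergodic ones, because the multiplicity is then two \cite{DS}. It also holds for almost every $E>0$ if $V_0\in L^2$, by \cite{DK}. Theorem \ref{counter} shows that the condition on the multiplicity cannot be removed. We do not estimate the term $o(1)$ in the exponent.

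Our starting point is Weder's stationary theory for matrix Schr\"odinger operators on the half line with general boundary conditions \cite{W}. There the physical solution is written in terms of the Jost solutions and the unitary scattering matrix, the change of that matrix is an integral of the potential against physical solutions, and the spectral shift function is a specific continuous branch of the argument of its determinant. We use this scheme with Weyl solutions in place of Jost solutions. At large distances the scatterer becomes a unitary boundary condition for an $n$-component function. When $V$ is switched on at imaginary time zero this boundary condition jumps, and the branch selected by $\xi$ gives the weight in which the Green's function is bounded uniformly in $L$.

The use of imaginary time and of an integration in the coupling constant, and the Cauchy integral in Section 7.2, go back to \cite{ND,RS,Ha}. The rescaling of the background is that of Eichinger, Luki\'c and Simanek \cite{ELS}, and the proof of a priori estimates by scaling and contradiction follows \cite{Si}. The uniform bound rests on three further arguments. A flux inequality gives local estimates for an arbitrary background (Lemma \ref{flux}). A version of Sturm's zero counting, in the spirit of \cite{An}, rules out a blow-up at large scales (Proposition \ref{liouville}). The positivity of one-dimensional ground states rules it out at bounded scales (Lemma \ref{positive}).

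Section 2 fixes the notation. Section 3 collects what we need on Weyl solutions, the scattering matrix and the spectral shift function. In Section 4 we study the operators in the box and we express the overlap through a Green's function. Section 5 contains local estimates, and Section 6 treats the problem that appears in the scaling limit. In Section 7 we bound the Green's function and we compute its asymptotics. The results on the overlap are proven in Section 8.

\section{Notations and definitions}
We write $D^\dagger$ for the adjoint of a matrix, $u'$ for the derivative in $x$, and $[u;v]:=uv'-u'v$ for the Wronskian. We denote by $\|\cdot\|_B$ the $L^2$ norm on a set $B$, with the measure $dx$ or $dx\,dt$. The symbol $H_s$ is also used for the differential expression and for its restriction to the box. The positive constants $C,c$ may depend on $V_0,V,E,c_0$ and the boundary condition, but not on $L$ or $s$. We always take $L$ large enough.

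The operators are defined by their quadratic forms $h_s$, whose domain does not depend on $s$. By \eqref{1.2} and \eqref{1.3},
\begin{equation}\label{2.1}
\|u\|_\infty^2\le C\|u\|_{H^1}^2\le C\big(h_s(u,u)+C\|u\|^2\big).
\end{equation}

For $\im z>0$ let $u_\pm(z,x)$ be the solution of $H_0u=zu$ that is square integrable at $\pm\infty$, with $u_\pm(z,0)=1$. The Weyl functions are $m_\pm(z):=\pm u_\pm'(z,0)$. Let $\Sigma_\pm$ be the set of all $E$ such that $m_\pm(E+i0)$ exists, is finite, and has positive imaginary part. We define
$$
\Sigma:=\Sigma_+\cap\Sigma_-\ \hbox{ on the line},\qquad \Sigma:=\Sigma_+\ \hbox{ on the half line}.
$$
As is well known, $\Sigma$ is an essential support of the absolutely continuous spectrum of $H_0$ of multiplicity $n$.

\section{Preliminary results}
\subsection{The Weyl solutions}
For $E\in\Sigma$ we put
$$
f(x):=\frac{u_+(E+i0,x)}{\sqrt{\im m_+(E+i0)}},\quad x>0,\qquad
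f(x):=\frac{\overline{u_-(E+i0,x)}}{\sqrt{\im m_-(E+i0)}},\quad x<0 .
$$
For $x\ne0$ we have $H_0f=Ef$ and $\im(\overline ff')=1$. We define
\begin{equation}\label{3.1}
y(x):=\frac12\int_0^x|f|^2,\qquad q:=f/\overline f,
\end{equation}
and we regard $q$ as a function of $y$. If $V_0=0$, then $y=x/(2\sqrt E)$ is the classical travel time. Part (b) of the next lemma is due to \cite{ELS}, and the argument for part (c) is that of \cite{LS}.

\begin{lemma}\label{weyl}
Let $E\in\Sigma$. Then:

\noindent{\rm(a)} $|y(x)|\ge c|x|$ for large $|x|$.

\noindent{\rm(b)} As $R\to\infty$, $q(R\,\cdot)\to0$ in the weak-$*$ topology of $L^\infty$.

\noindent{\rm(c)} For almost every $E\in\Sigma$, $\log|y(x)|/\log|x|\to1$ as $|x|\to\infty$.
\end{lemma}

\pf It is enough to consider $x>0$. We have $|f||f'|\ge1$. Testing the equation with a cutoff multiple of $f$ and using \eqref{2.1}, we get $\|f'\|_{(x-1,x+1)}\le C\|f\|_{(x-2,x+2)}$ for $x>2$. This gives (a).

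Let $\phi:=(\re f,\im f)^T$, and write a solution of $H_0u=(E+\lambda)u$ as $u=\phi^TA$, $u'=\phi'^TA$. Then $\im(\overline uu')=\im(\overline{A_1}A_2)$, and $A$ solves the canonical system
$$
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\frac{dA}{dy}=2\lambda\,\mathcal H(y)A,\qquad
\mathcal H:=\frac{\phi\phi^T}{|f|^2},\qquad\Tr\mathcal H=1 .
$$
Let $\mathcal H_\infty$ be a weak-$*$ limit point of $\mathcal H(R\,\cdot)$. Take $\lambda=ik/R$ with $k>0$, and take for $u$ the Weyl solution, with the same constant factor as $f$. Then $A(0)\to(1,i)^T$, and $\im(\overline{A_1}A_2)>0$ everywhere. The functions $A(R\,\cdot)$ converge locally uniformly to the solution for $\mathcal H_\infty$, with parameter $ik$, that starts at $(1,i)^T$. For this solution $\im(\overline{A_1}A_2)$ is nonnegative and has derivative $-2kA^\dagger\mathcal H_\infty A$. Hence it is the square integrable solution. Thus $\mathcal H_\infty$ and $I/2$ have the same Weyl function on the positive imaginary axis, and then everywhere. By de Branges' theorem \cite[Chapter 5]{Re}, a canonical system on $(0,\infty)$ with trace one is determined by its Weyl function. So $\mathcal H_\infty=I/2$, which is (b).

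Let $v(E,x)$ be the Dirichlet or the Neumann solution on $(0,\infty)$, and let $\varrho$ be the corresponding spectral measure. The integral $\int v(E,x)^2(E+C)^{-1}d\varrho(E)$ is the diagonal of a resolvent kernel, and by \eqref{2.1} it is bounded in $x$. Both spectral measures have positive density almost everywhere on $\Sigma_+$. By Fubini's theorem, for almost every $E\in\Sigma_+$ we have $\int_0^\infty(1+x)^{-1-\varepsilon}|f|^2dx<\infty$ for all $\varepsilon>0$. With (a), this proves (c). \bull

From now on, until Section 8, we fix $E\in\Sigma$ for which (c) holds.

Let $0<\varepsilon<1$. An interval $J$ is called \emph{thick at scale $R$} if it is contained in $\{\varepsilon R\le|y|\le R/\varepsilon\}$ and $y(J)$ has length at least $\varepsilon R$. For $a\in\C$ we have $(\re fa)^2dx=(|a|^2+\re qa^2)\,dy$. By (b), for fixed $\varepsilon$ and large $R$, every thick interval satisfies
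\begin{equation}\label{3.2}
\int_J(\re fa)^2\,dx\ge\frac{\varepsilon R}2\,|a|^2,\qquad a\in\C .
\end{equation}

The \emph{amplitude} of a real function $u$ is $a:=-i[\overline f;u]$. For $x\ne0$,
\begin{equation}\label{3.3}
u=\re(fa),\qquad u'=\re(f'a),\qquad a'=i\overline f\,(H_0-E)u .
\end{equation}
If an interval $I\subset\{|y|\le R/\varepsilon\}$ contains a thick interval $J$, then
\begin{equation}\label{3.4}
\sup_I|a|\le C_\varepsilon\big(R^{-1/2}\|u\|_I+R^{1/2}\|(H_s-E)u\|_I\big).
\end{equation}
Indeed, by \eqref{3.3} the last term bounds the oscillation of $a$ on each component of $I\setminus[-b,b]$. Then \eqref{3.2} gives the bound on $J$, and Gronwall's inequality carries it across $[-b,b]$.

\subsection{The scattering matrix and the spectral shift function}
Consider first the line. The amplitude of a real solution of $H_su=Eu$ has constant values $a_\pm$ for $\pm x>b$. As the Wronskian is conserved,
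$$
a_+=\TT_sa_-:=\alpha_sa_-+\beta_s\overline{a_-},\qquad|\alpha_s|^2-|\beta_s|^2=1 .
$$
Let $\varphi(s)$ be a continuous argument of $\alpha_s$. The action of $\TT_s$ on arguments is given by the increasing function
\begin{equation}\label{3.5}
\widetilde\TT_s(\vartheta):=\vartheta+\varphi(s)+{\rm Arg}\Big(1+\frac{\beta_s}{\alpha_s}e^{-2i\vartheta}\Big).
\end{equation}
The last term has period $\pi$, and its modulus is at most $\arcsin|\beta_s/\alpha_s|<\pi/2$.

Suppose that $u=fc_1+\overline fd_2$ for $x<-b$ and $u=fd_1+\overline fc_2$ for $x>b$. We call $c,d\in\C^2$ the incoming and outgoing vectors of $u$. For solutions of $H_su=Eu$ they are related by $d=S_sc$, where
\begin{equation}\label{3.6}
S_s=\frac1{\overline{\alpha_s}}\begin{pmatrix}1&\beta_s\\-\overline{\beta_s}&1\end{pmatrix}
=e^{i\varphi(s)}U_s,\qquad U_s\in SU(2),\quad\Tr U_s>0 .
\end{equation}

On the half line we write $u=fd+\overline fc$ for $x>b$. Let $\delta(s)$ be a continuous argument of the amplitude, for $x>b$, of the real solution with fixed initial data that satisfy the boundary condition. Then $S_s=e^{2i\delta(s)}$. We put $\varphi(s):=2\delta(s)$ and $U_s:=1$. In order to treat both cases together we also put $\TT_sa:=e^{i\delta(s)}a$ and $\widetilde\TT_s(\vartheta):=\vartheta+\delta(s)$.

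The physical solution is the row $\psi_s(x)$ of $n$ solutions such that $\psi_sc$ has incoming vector $c$; compare equation (3.16) of \cite{W}. Suppose that $(H_s-E)u$ vanishes for $|x|>b$, and on the half line that $u$ satisfies the boundary condition. Two integrations by parts give
\begin{equation}\label{3.7}
\int\psi_s^\dagger\,(H_s-E)u\,dx=2i\,(c-S_s^\dagger d).
\end{equation}
With $u=\psi_{s'}$ we obtain the analogue of Proposition 8.2 of \cite{W},
\begin{equation}\label{3.8}
S_s^{-1}S_{s'}=I-\frac i2(s'-s)\int\psi_s^\dagger V\psi_{s'}\,dx,\qquad
\int\psi_s^\dagger V\psi_s\,dx=2i\,S_s^{-1}\frac{dS_s}{ds}.
\end{equation}

Let $s_0,s_1\in[0,1]$. By \eqref{3.6}, $U_{s_1}\ne-U_{s_0}$, and so $-1$ is not an eigenvalue of $U_{s_0}^{-1}U_{s_1}$. Using the principal logarithm we define
\begin{equation}\label{3.9}
\tau:=\frac{\varphi(s_1)-\varphi(s_0)}{2\pi},\qquad
\Theta=\Theta(s_0,s_1):=\tau I+\frac1{2\pi i}\,{\rm Log}\,(U_{s_0}^{-1}U_{s_1}).
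\end{equation}
This matrix is selfadjoint and smooth in $s_0,s_1$. It vanishes if $s_0=s_1$, and
\begin{equation}\label{3.10}
e^{2\pi i\Theta}=S_{s_0}^{-1}S_{s_1},\qquad\Tr\Theta=n\tau,\qquad\|\Theta-\tau I\|<1/2 .
\end{equation}

Let us identify these quantities with the usual ones \cite{Y}. By Stone's formula the spectral density of $H_s$ at $E$ has the kernel $(4\pi)^{-1}\psi_s(x)\psi_s(x')^\dagger$. Since $\psi_1-\psi_0$ has no incoming part, $\psi_1$ solves the Lippmann-Schwinger equation. Then the first formula in \eqref{3.8} is the stationary representation of the scattering matrix, and $\mathcal S(E)=S_0^{-1}S_1$. The logarithmic derivative in $s$ of the perturbation determinant is $\int V(x)(H_s-z)^{-1}(x,x)\,dx$. Taking imaginary parts at $z=E+i0$ and using \eqref{3.8}, we get
$$
\xi(E)=\frac1{4\pi}\int_0^1\!\!\int V\psi_s\psi_s^\dagger\,dx\,ds=-\Tr\Theta(0,1).
$$
Hence, for almost every $E\in\Sigma$, the numbers $\theta_j$ in \eqref{1.6} are the eigenvalues of $\Theta(0,1)$.

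\section{The Hamiltonian in a box}
\subsection{The eigenvalues}
Put $\Lambda_\pm:=|y(x_\pm)|$. On the half line $\Lambda_-=0$. On the line we may reflect the problem for those $L$ with $\Lambda_->\Lambda_+$, which does not change the $\theta_j$. So we assume that
$$
\Lambda_-\le\Lambda_+=:\Lambda .
$$
We do not assume that $\Lambda_-$ and $\Lambda_+$ are comparable.

The Dirichlet condition at $x_\pm$ means that $a(x_\pm)\in e^{i\vartheta_\pm}\R$, for angles $\vartheta_\pm$ that depend on $L$. We take $\vartheta_-\in[0,\pi)$, with $\vartheta_-:=0$ on the half line. In both cases we write
\begin{equation}\label{4.1}
\delta(s):=\widetilde\TT_s(\vartheta_-),\qquad\sigma:=\frac{\delta(s_1)-\delta(s_0)}\pi ,
\end{equation}
and we fix $\vartheta_+$ by the condition $\vartheta_+\le\delta(0)<\vartheta_++\pi$. The numbers $\tau,\sigma,\vartheta_\pm$ are bounded. On the half line $\sigma=\tau$.

A \emph{scaling sequence} is a sequence of parameters $(L,R,s_0,s_1)$, with $R\to\infty$ and $R\le8\Lambda$, along which $s_0,s_1,\vartheta_\pm$ converge and $\Lambda_\pm/R\to\ell_\pm\in[0,\infty]$. Then $\ell_-\le\ell_+$ and $\ell_+>0$. We omit the index of the sequence, and we keep the same letters for the limits. If $\ell_+<\infty$, let $\nu_m(s)$, $m\in\Z$, be the solution of
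\begin{equation}\label{4.2}
\nu\,\ell_++\widetilde\TT_s(\vartheta_-+\nu\,\ell_-)=\vartheta_++\pi m .
\end{equation}

\begin{lemma}\label{eigen}
Along a scaling sequence with $\ell_+<\infty$ we have $R(\mu_{N+m}(s_i)-E)\to\nu_m(s_i)$, $i=0,1$. Moreover, for all $s$ and all large $L$,
\begin{equation}\label{4.3}
|\mu_N(s)-E|+|\mu_{N+1}(s)-E|\le C/\Lambda,\qquad\mu_{N+1}(s)-\mu_N(s)\ge c/\Lambda .
\end{equation}
\end{lemma}

\pf Consider the real solution at energy $E+\lambda$ that satisfies the boundary condition at $x_-$. Let $\Phi(\lambda,s)$ be the continuous argument of its amplitude at $x_+$, with $\Phi(0,0)=\delta(0)$. This is a Pr\"ufer angle, and it is strictly increasing in $\lambda$. The eigenvalues are the points where $\Phi\in\vartheta_++\pi\Z$. By the choice of $N$ and $\vartheta_+$ we have $\Phi(\mu_{N+m}(s)-E,s)=\vartheta_++\pi m$ for $s=0$, and then for all $s$ by continuity.

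Take $\lambda=\nu/R$ and $X=y/R$. For $|x|>b$, \eqref{3.3} reads $da/dX=i\nu(a+\overline q\,\overline a)$. By Lemma \ref{weyl}(b), $\Phi(\nu/R,s)$ converges to the left-hand side of \eqref{4.2}, locally uniformly in $(\nu,s)$. This proves the first statement. With $R=\Lambda$, it implies \eqref{4.3} by compactness. \bull

\subsection{The ground states}
Let $P_s$ be the orthogonal projector onto the span of $e_1(s),\dots,e_N(s)$. We use the classical theorem of Sturm, in the form given in \cite{GK}: the determinant $\det(e_i(s)(x_j))_{i,j=1}^N$ does not vanish for $x_-<x_1<\dots<x_N<x_+$. It applies to integrable potentials, because below the spectrum the resolvent kernel is an oscillation kernel. Hence the product of two such determinants has constant sign on $\Omega_L^N$, and
$$
\det\big((e_i(s_0),e_j(s_1))\big)\ne0 .
$$
So there is a projector $\Pi=\Pi_{s_0s_1}$ with the range of $P_{s_0}$ and the kernel of $P_{s_1}$. It has a real continuous integral kernel, and $\Pi_{s_0s_1}^\dagger=\Pi_{s_1s_0}$.

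\begin{lemma}\label{positive}
For every real bounded function $g$,
\begin{equation}\label{4.4}
\iint g(x)g(x')\,\Pi(x,x')\,\Pi(x',x)\,dx\,dx'\le\int g(x)^2\,\Pi(x,x)\,dx .
\end{equation}
\end{lemma}

\pf After normalization, the product of the two determinants is a probability density on $\Omega_L^N$. By Andr\'eief's identity the expectation of $\exp(\lambda\sum_jg(x_j))$ is
$$
\frac{\det\big((e_i(s_0),e^{\lambda g}e_j(s_1))\big)}{\det\big((e_i(s_0),e_j(s_1))\big)}
=\det\big(I+(e^{\lambda g}-1)\Pi\big).
$$
The second derivative of its logarithm at $\lambda=0$ is $\Tr(g^2\Pi)-\Tr(g\Pi g\Pi)$. This is a variance, and so it is nonnegative. \bull

\subsection{A formula for the overlap}
Let $H(t):=H_{s_0}$ for $t<0$ and $H(t):=H_{s_1}$ for $t>0$, and put
$$
\LL:=\partial_t+H(t)-E .
$$
Solutions of $\LL w=h$ are always understood to satisfy the boundary conditions, with $w$, $w'$ and $\partial_tw$ locally square integrable. Let $G^{\rm ret}(t,t')$ be the propagator of $\LL$ for $t>t'$, and zero for $t<t'$. We define the Green's function
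\begin{equation}\label{4.5}
G=G_{s_0s_1}:=G^{\rm ret}-\Gamma,\qquad
\Gamma(t,t'):=e^{-t(H(t)-E)}\,\Pi\,e^{t'(H(t')-E)} .
\end{equation}
Since $\Pi=P_{s_0}\Pi P_{s_1}$, the operator $\Gamma(t,t')$ is well defined and has rank $N$. If $h\in L^2$ has compact support, $w=Gh$ solves $\LL w=h$. Moreover, $P_{s_1}w(t)=0$ for large $t$, and $w(t)=P_{s_0}w(t)$ for large $-t$. The integral kernels satisfy
\begin{equation}\label{4.6}
G_{s_0s_1}(x,t;x',t')=G_{s_1s_0}(x',-t';x,-t),
\end{equation}
and the same holds for $\Gamma$. In particular, $\Gamma$ solves a homogeneous equation of the type $\LL w=0$ in $(x,t)$, and also in $(x',-t')$.

For $t,t'>0$ we put
\begin{equation}\label{4.7}
K_s(t,t'):=G_{ss}(t,t')-G_{0s}(t,t')=e^{-t(H_s-E)}\,(\Pi_{0s}-P_s)\,e^{t'(H_s-E)} .
\end{equation}
Note that $\Pi_{0s}-P_s=(I-P_s)\Pi_{0s}P_s$.

\begin{lemma}\label{formula}
We have
\begin{equation}\label{4.8}
\log|\mathcal A_L(E)|=-\int_0^1ds\int_0^\infty dt\int V(x)\,K_s(x,t;x,t)\,dx .
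\end{equation}
\end{lemma}

\pf Choose the $e_j=e_j(s)$ analytic in $s$, and put $p_j:=\Pi_{0s}e_j$. Then $P_sp_j=e_j$, so the $p_j$ form the basis of the range of $P_0$ that is dual to the $e_j$. By Cramer's rule and first-order perturbation theory,
$$
\frac d{ds}\log\big|\det\big((e_i(0),e_j(s))\big)\big|=\sum_{j=1}^N\Big(p_j,\frac{de_j}{ds}\Big)
=-\sum_{j=1}^N\int Ve_j\,(H_s-\mu_j)^{-1}(I-P_s)p_j\,dx .
$$
On the range of $I-P_s$ we have $(H_s-\mu_j)^{-1}=\int_0^\infty e^{-t(H_s-\mu_j)}dt$. Applied to $(I-P_s)p_j$, the integral converges in the form norm, and then uniformly in $x$. This gives \eqref{4.8}. \bull

\section{Local estimates}
\subsection{The case of bounded regions}
Let $B_r:=\{|x-x_0|<r,\ t_0-r<t<t_0\}$. If $\LL w=0$ in $B_2$, then, uniformly in $(x_0,t_0)$,
\begin{equation}\label{5.1}
\sup_{t_0-1<t<t_0}\|w(t)\|_{H^1(|x-x_0|<1)}+\|\partial_tw\|_{B_1}\le C\|w\|_{B_2}.
\end{equation}
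This is the usual energy estimate. Testing with $\chi^2w$, for a cutoff $\chi$, and using \eqref{2.1}, we bound $w'$ in $L^2$. Then $v=\chi_1w$, with a smaller cutoff, solves an equation whose right-hand side is bounded in $L^2$, and we test it with $\partial_tv$, separately for $t<0$ and $t>0$. By \eqref{5.1}, a family of solutions that is locally bounded in $L^2$ is locally bounded and equicontinuous, and its limits are solutions.

\begin{lemma}\label{unique}
Suppose that $\LL w=0$ in $\Omega\times\R$ and that $|w|\le C(1+|x|+|t|)^p$. If $w(\cdot,0)$ vanishes on an open interval, then $w=0$.
\end{lemma}

\pf We first prove analyticity in time, as in \cite{DZ}. For $t<0$ the derivatives $\partial_t^mw$ are solutions. Iterating \eqref{5.1} we get
$$
|\partial_t^mw(x,t)|\le C^{m+1}(1+m+|x|+|t|)^p,\qquad t<0 .
$$
So $w(x,t)=\sum_mu_m(x)t^m/m!$ for $t\le0$, where $|u_m(x)|\le C_1^{m+1}(1+|x|)^p$ and
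$$
u_m''=(V_0+s_0V-E)u_m+u_{m+1}.
$$
All the $u_m$ vanish on the given interval. Gronwall's inequality for $\sup_mC_1^{-m}|u_m(x)|$ shows that they vanish everywhere. Thus $w=0$ for $t\le0$. For $t>0$, \eqref{2.1} gives $\frac d{dt}\|e^{-|x|}w\|^2\le C\|e^{-|x|}w\|^2$, and then $w=0$. \bull

\subsection{The case of large regions}
As $|f|$ may be unbounded, we do not control the commutator of $H_0$ with a cutoff in the variable $y$. The next inequality replaces such cutoffs. If $(H_s-E+i\omega)u=0$, the flux $j_u:=\im(\overline uu')$ satisfies $j_u'=\omega|u|^2$.

\begin{lemma}\label{flux}
Let $J=[x_1,x_2]$, $0\notin J$, and suppose that $\int_J(\re fa)^2dx\ge\lambda|a|^2$ for all $a\in\C$, with $\lambda>0$. If $(H_0-E+i\omega)u=0$ on $J$ and $2\omega\lambda\ge1$, then
$$
j_u(x_1)\le\frac{\|u\|_J^2}{2\lambda},\qquad-j_u(x_2)\le\frac{\|u\|_J^2}{2\lambda}.
$$
\end{lemma}

\pf The two inequalities are symmetric, so we prove the first one. We may assume that $j_u(x_1)>0$. For $|a|=1$ let $v_a(z,x)$ be the solution of $H_0v=zv$ that has the Cauchy data of $\re(fa)$ at $x_2$. For $x<x_2$ it is a real entire function of $z$ of order at most $1/2$. Its zeros are eigenvalues of a selfadjoint problem on $(x,x_2)$, so they are real. By Hadamard's factorization, $|v_a(E-i\omega,x)|\ge|v_a(E,x)|$. Hence $v:=v_a(E-i\omega,\cdot)$ satisfies
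$$
j_v(x_1)=-\omega\|v\|_J^2\le-\omega\lambda .
$$
The Wronskian $[u;v]$ is constant, and $|[u;v]|^2-|[u;\overline v]|^2=-4j_uj_v$. Evaluating at $x_1$ we obtain
$$
\big|[u;\re(fa)](x_2)\big|^2\ge4\omega\lambda\,j_u(x_1),\qquad|a|=1 .
$$
The left-hand side is a real quadratic form in $a\in\C=\R^2$. Its determinant is $j_u(x_2)^2$, because $[\re f;\im f]=1$. As $j_u(x_2)>0$, it follows that $j_u(x_2)\ge4\omega\lambda\,j_u(x_1)$. Then
$\omega\|u\|_J^2=j_u(x_2)-j_u(x_1)\ge2\omega\lambda\,j_u(x_1)$. \bull

By a rectangle we mean a compact set $D=[X_1,X_2]\times[T_1,T_2]$ that does not contain the origin. We write
$$
RD:=\{(x,t):x\in\Omega_L,\ (y(x)/R,\,t/R)\in D\}.
$$

\begin{lemma}\label{local}
Let $D',D$ be rectangles, with $D'$ in the interior of $D$. Let $R\le8\Lambda$ be large enough, and let $w$ be real with $\LL w=h$ in $RD$. Then
\begin{equation}\label{5.2}
\|\partial_tw\|_{RD'}\le C\big(R^{-1}\|w\|_{RD}+\|h\|_{RD}\big).
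\end{equation}
If $h=0$, the amplitude $a(x,t)$ of $w$ satisfies
\begin{equation}\label{5.3}
\sup_{RD'}|\partial_t^ma|\le C_mR^{-1-m}\|w\|_{RD},\qquad m=0,1,\dots
\end{equation}
The constants depend on $D'$ and $D$.
\end{lemma}

\pf For large $R$ the set $RD$ is disjoint from $\{t=0\}$ or from $\{|x|\le b\}$. So the equation in $RD$ is $(\partial_t+H_s-E)w=h$, with a fixed $s$. Let $I'\subset I$ be the projections of $RD'$ and $RD$ on the $x$ axis. We may assume that $I'$ is not empty.

Suppose first that $(H_s-E+i\omega)u=0$ on $I$, with $\omega>0$, and that $u$ satisfies the boundary condition at each endpoint of the box that $I$ reaches. On each side of $I'$ there are two possibilities. Either $I$ reaches the endpoint of the box, where $j_u=0$, or $I\setminus I'$ contains a thick interval. As $j_u$ is increasing, \eqref{3.2} and Lemma \ref{flux} give
$$
\omega\|u\|_{I'}^2\le CR^{-1}\|u\|_I^2
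$$
if $\omega R$ is large. For bounded $\omega R$ this is trivial, and the case $\omega<0$ follows by conjugation. Using the inequality twice, with an intermediate interval, we get $|\omega|\,\|u\|_{I'}\le CR^{-1}\|u\|_I$.

Suppose now that $(H_s-E+i\omega)u=g$ on $I$ and that $|\omega|R\ge1$. Extend $g$ by zero, and subtract from $u$ the function $(H_s-E+i\omega)^{-1}g$, whose norm is at most $\|g\|_I/|\omega|$. We obtain
$$
|\omega|\,\|u\|_{I'}\le C\big(R^{-1}\|u\|_I+\|g\|_I\big),
$$
which is trivial for $|\omega|R\le1$. We apply this to the Fourier transform in $t$ of $\chi(t/R)w$, with a smooth cutoff $\chi$. Then Plancherel's theorem gives \eqref{5.2}.

If $h=0$, the time derivatives of $w$ are solutions, and by iteration $\|\partial_t^mw\|\le C_mR^{-m}\|w\|_{RD}$ on an intermediate rectangle. Since $(H_s-E)\partial_t^mw=-\partial_t^{m+1}w$, \eqref{5.3} follows from \eqref{3.4} and Sobolev's inequality in $t$. \bull

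\section{The limit problem}
We associate with a scaling sequence the following problem in the variable $\zeta=X+iT$. A solution $F=(F_-,F_+)$ consists of functions $F_\pm$ that are holomorphic in $0<\pm X<\ell_\pm$ and continuous up to the boundary, except at $\zeta=0$, and that satisfy
\begin{equation}\label{6.1}
F_+(iT)=\TT_{s_0}F_-(iT),\quad T<0,\qquad F_+(iT)=\TT_{s_1}F_-(iT),\quad T>0,
\end{equation}
\begin{equation}\label{6.2}
F_\pm(\pm\ell_\pm+iT)\in e^{i\vartheta_\pm}\R\qquad\hbox{if }\ell_\pm<\infty .
\end{equation}
Norms of $F$ are taken with the measure $dX\,dT$. For powers of $\zeta$ we take $-\pi/2\le\arg\zeta\le3\pi/2$.

If $\ell_-=0$, then $F_-$ lives on the imaginary axis. The conditions there say that $F_+(iT)\in e^{i\delta(s_0)}\R$ for $T<0$ and $F_+(iT)\in e^{i\delta(s_1)}\R$ for $T>0$. By \eqref{4.1} and Schwarz reflection,
\begin{equation}\label{6.3}
\zeta^{-\sigma}F_+(\zeta)\ \hbox{ extends holomorphically to }\ |X|<\ell_+,\ \zeta\ne0 .
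\end{equation}
If $\ell_->0$ we fold the line into a half line with two components, and we put
\begin{equation}\label{6.4}
\widehat F(\zeta):=\begin{pmatrix}F_-(\zeta)\\ \overline{F_+(-\overline\zeta)}\end{pmatrix},\quad X<0,\qquad
\widehat F(\zeta):=S_{s_1}^{-1}\begin{pmatrix}F_+(\zeta)\\ \overline{F_-(-\overline\zeta)}\end{pmatrix},\quad X>0 .
\end{equation}
By \eqref{3.6} and \eqref{3.10}, condition \eqref{6.1} says that $\zeta^{-\Theta}\widehat F$ has no jump on the imaginary axis. Thus
\begin{equation}\label{6.5}
\zeta^{-\Theta}\widehat F(\zeta)\ \hbox{ is holomorphic in }\ |X|<\ell_-,\ \zeta\ne0 .
\end{equation}
On the half line we define $\widehat F$ by omitting from \eqref{6.4} the entries with $F_-$. In all cases $F_\pm$ extend holomorphically across the vertical boundaries, away from $0$. By Weyl's lemma this is also true if \eqref{6.1} and \eqref{6.2} hold only for boundary values in $L^2_{\rm loc}$.

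\begin{lemma}\label{compact}
Along a scaling sequence let $w$ be real with $\LL w=h$. Suppose that, for every rectangle $D$,
\begin{equation}\label{6.6}
\|w\|_{RD}=O(R),\qquad\|\partial_tw\|_{RD}=O(1),\qquad\|h\|_{RD}\to0 .
\end{equation}
Then, along a subsequence, the amplitudes of $w$, as functions of $X=y/R$ and $T=t/R$, converge in $L^2_{\rm loc}$ to a solution $F$ of the limit problem. The amplitudes at $x=\pm b$ converge to $F_\pm(iT)$ in $L^2_{\rm loc}(T\ne0)$, and $R^{-1}\|w\|_{RD}\to\|F\|_D$.
\end{lemma}

\pf We work locally, on each side of $[-b,b]$. By \eqref{3.3},
\begin{equation}\label{6.7}
\tilde a:=\frac{2w}f=a+\overline q\,\overline a,\qquad\partial_Xa=-i\,\partial_T\tilde a+\frac{2iRh}f .
\end{equation}
Since $dy=\frac12|f|^2dx$, \eqref{6.6} says that $\tilde a$ and $\partial_T\tilde a$ are bounded in $L^2(dX\,dT)$ and that the last term in \eqref{6.7} tends to zero. With \eqref{3.4}, we see that $a$ is bounded in $L^2_TH^1_X$. To have a fixed domain we extend $a$ by constants in $X$, and $\tilde a$ by zero, over intervals whose lengths tend to zero.

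The primitive of $q(R\,\cdot)$ tends to zero locally uniformly, by Lemma \ref{weyl}(b). So $\overline q\,\overline a\to0$ in $L^2_TH^{-1}_X$. The functions $\tilde a$ are precompact in that space by the Aubin-Lions lemma. Hence the functions $a$ are precompact in $L^2_TH^{-1}_X$, and by interpolation in $L^2_TC_X$. Their limit $F$ is also the weak limit of $\tilde a$. By \eqref{6.7}, $\partial_XF=-i\partial_TF$, that is, $F$ is holomorphic.

Condition \eqref{6.2} passes to the limit. On $[-b,b]$ the function $(H(t)-E)w=h-\partial_tw$ has norm $O(R^{-1/2})$ in $L^2(dx\,dT)$, and this gives \eqref{6.1}. If $\ell_-=0$ on the line, the oscillation of $a$ on $(x_-,-b)$ is $O((\Lambda_-/R)^{1/2})$ in $L^2(dT)$, so both conditions hold in that case too. The last statement follows from $w^2dx=(|a|^2+\re qa^2)\,dy$. \bull

\begin{prop}\label{liouville}
Let $F$ solve the limit problem. Put $p_0:=\tau$ if $\ell_->0$ and $p_0:=\sigma$ if $\ell_-=0$. Put $p_\infty:=\tau$ if $\ell_-=\infty$ and $p_\infty:=\sigma$ if $\ell_-<\infty$. Suppose that:

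\noindent{\rm(a)} $\|F\|_{r<|\zeta|<2r}\le Cr^{p_0+1/2}$ for small $r$.

\noindent{\rm(b)} If $\ell_+<\infty$, the norm of $F(\cdot+iT)$ in $L^2(dX)$ is $O(e^{-\nu_1(s_1)T})$ as $T\to\infty$ and $O(e^{-\nu_0(s_0)T})$ as $T\to-\infty$.

\noindent{\rm(c)} If $\ell_+=\infty$, then for large $r$ we have $\|F\|_{r<|\zeta|<2r}\le Cr^{p_\infty+1/2}$ and
\begin{equation}\label{6.8}
\sup_{r\le|\zeta|\le2r}\big(|F|+r|\partial_TF|\big)\le Cr^{-1}\|F\|_{r/2<|\zeta|<4r}.
\end{equation}
Then $F=0$.
\end{prop}

\pf Suppose that $F\ne0$. By \eqref{6.1} neither component vanishes identically, and so their zeros are isolated. We define a nondecreasing winding number, and we show that it is nonnegative near zero and negative on some large contour.

\emph{The winding number.} In each of the two strips join $-ir$ to $ir$ by a semicircle if $r<\ell_\pm$, and otherwise by three sides of a rectangle, with one side on $X=\pm\ell_\pm$. This gives a closed curve, which we orient counterclockwise. Along vertical lines we continue $\arg F$ through the zeros as a continuous function modulo $\pi$. By \eqref{6.2} it is constant on $X=\pm\ell_\pm$. We discard the isolated values of $r$ for which $F$ vanishes on the closure of the rest of the curve.

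Let $I_\pm(r)$ be the increments of $\arg F_\pm$ along the two parts of the curve. Let $J(T)$ be the value of $\widetilde\TT_s(\vartheta)-\vartheta$ at $\vartheta=\arg F_-(iT)$, with $s=s_0$ for $T<0$ and $s=s_1$ for $T>0$. We define
\begin{equation}\label{6.9}
\mathcal W(r):=I_+(r)+I_-(r)-J(r)+J(-r)\in\pi\Z .
\end{equation}
If the curve is a circle, $\mathcal W(r)\in2\pi\Z$. Choose $\arg F_-(iT)$ continuous on each half axis, and put $\arg F_+(iT):=\arg F_-(iT)+J(T)$. Then $\mathcal W$ is the sum of the two functions
$$
I_\pm(r)\mp\big(\arg F_\pm(ir)-\arg F_\pm(-ir)\big).
$$
By the argument principle, between two radii each of them increases by $2\pi$ for every interior zero and by $\pi$ for every boundary zero of $F_\pm$ that is passed. Hence $\mathcal W$ is nondecreasing.

\emph{Small $r$.} Let $\ell_->0$. By \eqref{6.5} and (a), $F_\pm=\zeta^\theta(c_\pm+o(1))$ as $\zeta\to0$, for some $\theta\ge\tau-1/2$. By \eqref{6.1} both $c_\pm$ are nonzero. Then \eqref{3.5} gives
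\begin{equation}\label{6.10}
\limsup|\mathcal W(r)-2\pi(\theta-\tau)|<\pi .
\end{equation}
So $\mathcal W(r)>-2\pi$ for small $r$, and therefore $\mathcal W(r)\ge0$. Let $\ell_-=0$. By \eqref{6.3} and (a), $F_+=\zeta^\theta(c_++o(1))$ with $c_+\ne0$, $\theta\in\sigma+\Z$ and $\theta\ge\sigma-1/2$. In this case
\begin{equation}\label{6.11}
\mathcal W(r)=\pi(\theta-\sigma)
\end{equation}
for small $r$. In both cases we conclude that
\begin{equation}\label{6.12}
\mathcal W(r)\ge0\qquad\hbox{for all }r .
\end{equation}

\emph{The case $\ell_+<\infty$.} Let $\mathcal D_s$ be $-i\,d/dX$ on $(-\ell_-,\ell_+)$, with the conditions \eqref{6.2} and $F_+(0)=\TT_sF_-(0)$. These conditions make it selfadjoint for the real scalar product $\re\int\overline FF_1\,dX$. Its resolvent is compact, and its eigenvalues are the numbers $\nu_m(s)$ of \eqref{4.2}, each of them simple. The argument of the $m$-th eigenfunction increases by $\vartheta_+-\vartheta_-+\pi m$ from left to right, the jump included.

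We have $\partial_TF=-\mathcal D_{s_1}F$ for $T>0$ and $\partial_TF=-\mathcal D_{s_0}F$ for $T<0$. By (b), the eigenfunction expansion of $F$ contains only indices $m\ge1$ for $T>0$, and only indices $m\le0$ for $T<0$. As $T\to\pm\infty$ a single term dominates uniformly in $X$, with index $m_+\ge1$ and $m_-\le0$, respectively. So $\mathcal W(r)=\pi(m_--m_+)<0$ for large $r$, against \eqref{6.12}.

\emph{The case $\ell_+=\infty$ and $\ell_-\in\{0,\infty\}$.} We expand $F$ at infinity as we did at zero. The leading exponent satisfies $\theta\le p_\infty-1/2$, and \eqref{6.10} or \eqref{6.11} holds for large $r$. Again $\mathcal W(r)<0$.

\emph{The case $\ell_+=\infty$ and $0<\ell_-<\infty$.} Put $m(r):=\sup_{r\le|\zeta|\le2r}|F|$. By (c), $m(r)\le Cr^{\sigma-1/2}$. We first prove a polynomial lower bound. Let
$$
k_+(r):=\int_{-\pi/2}^{\pi/2}\log|F_+(re^{i\phi})|\,d\phi,\qquad
k_-(r):=\int_{-\ell_-}^0\log|F_-(X+ir)F_-(X-ir)|\,dX .
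$$
These functions are continuous, and for large $r$ the Cauchy-Riemann equations give $I_+=r\,dk_+/dr$ and $I_-=dk_-/dr$. As $J$ is bounded, \eqref{6.12} implies that $I_++I_-\ge-C$. We divide by $r$, integrate by parts, and use that $k_-(r)\le C\log r$. The result is $k_+(r)\ge-C\log r$, and so $m(r)\ge r^{-C}$.

The function $\overline m(r):=\sup_{r'\ge r}(r')^{1/4-\sigma}m(r')$ is nonincreasing and has a polynomial lower bound. So there are $r_k\to\infty$ with $\overline m(r_k/2)\le C\,\overline m(r_k)$. This remains true if we move $r_k$ to a point where the supremum that defines $\overline m(r_k)$ is attained. Then $F^k(\zeta):=F(r_k\zeta)/m(r_k)$ satisfies $|F^k|\le C|\zeta|^{\sigma-1/4}$ for $|\zeta|\ge1/2$. By \eqref{6.8} the $F^k_\pm$ are locally uniformly Lipschitz for $|\zeta|\ge1$.

The width of the left strip tends to zero. By \eqref{6.1} and \eqref{6.2}, a subsequence of $F^k_+$ converges locally uniformly, for $X\ge0$ and $|\zeta|\ge1$, to a nonzero function that satisfies the conditions of the problem with $\ell_-=0$. Its leading exponent at infinity belongs to $\sigma+\Z$ and is at most $\sigma-1/4$. By \eqref{6.11} its winding number at some large radius $r$ is at most $-\pi$. Each term of \eqref{6.9} converges at that radius, with $I_-\to0$. Hence $\mathcal W(rr_k)<0$ for large $k$, which contradicts \eqref{6.12}. \bull

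\section{The Green's function}
\subsection{A uniform bound}
For $R=1,2,4,\dots$ with $R\le8\Lambda$, let $\chi_R$ be the characteristic function of
$$
A_R:=\{(x,t)\in\Omega_L\times\R:\ R\le\max(1,|y(x)|,|t|)<2R\}.
$$
These sets cover $\{|t|\le8\Lambda\}$ and are contained in $\{|t|<16\Lambda\}$. With $\Lambda_*:=\max(1,\Lambda_-)$ we define the weight
$$
\varpi(r):=r^\tau,\quad r\le\Lambda_*,\qquad\varpi(r):=\Lambda_*^\tau\,(r/\Lambda_*)^\sigma,\quad r\ge\Lambda_* .
$$

\begin{theorem}\label{green}
For all large $L$, all $s_0,s_1\in[0,1]$ and all $R,R'$ as above,
\begin{equation}\label{7.1}
\|\chi_R\,G_{s_0s_1}\,\chi_{R'}\|_{L^2\to L^2}\le C\,(RR')^{1/2}\,\frac{\varpi(R)}{\varpi(R')}.
\end{equation}
\end{theorem}

\pf For given $L,s_0,s_1$ let $M<\infty$ be the best constant in \eqref{7.1}, and let $R,R'$ attain it. Suppose that $M\to\infty$ along a sequence with $L\to\infty$. Exchanging $s_0$ and $s_1$ replaces $\varpi$ by $1/\varpi$. So, by \eqref{4.6}, we may assume that $R'\le R$. After passing to a subsequence there are two cases.

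\emph{The case $R\to\infty$.} We may assume that we have a scaling sequence. Choose a real $h$ supported in $A_{R'}$ such that $w=Gh$ satisfies
$$
\|h\|=\frac1M\Big(\frac R{R'}\Big)^{1/2}\frac{\varpi(R')}{\varpi(R)},\qquad\|w\|_{A_R}\ge\frac R2 .
$$
By the definition of $M$,
\begin{equation}\label{7.2}
\|w\|_{A_r}\le(rR)^{1/2}\,\varpi(r)/\varpi(R),\qquad r\le8\Lambda .
\end{equation}
If $A_{R'}$ meets $RD$, then $R'$ is comparable with $R$. Hence $\|h\|_{RD}\to0$ for every rectangle $D$.

If $\ell_+<\infty$ we also need bounds for larger times. By \eqref{7.2} there is $t_0\in(\Lambda,2\Lambda)$ with $\|w(t_0)\|\le CR^{1/2}$. Put $H:=H_{s_1}-E$ and $P:=P_{s_1}$. For $t\ge t_0$,
\begin{align*}
w(t)={}&e^{-(t-t_0)H}(I-P)w(t_0)+\int_{t_0}^te^{-(t-t')H}(I-P)h(t')\,dt'\\
&-\int_t^\infty e^{(t'-t)H}Ph(t')\,dt' .
\end{align*}
There is a similar formula for negative times. With \eqref{4.3} they give
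\begin{equation}\label{7.3}
\begin{aligned}
\|w(t)\|&\le CR^{1/2}e^{-t(\mu_{N+1}(s_1)-E)},&&t\ge2\Lambda,\\
\|w(t)\|&\le CR^{1/2}e^{-t(\mu_N(s_0)-E)},&&t\le-2\Lambda .
\end{aligned}
\end{equation}

By \eqref{7.2}, \eqref{7.3} and \eqref{5.2}, Lemma \ref{compact} applies. The limit $F$ is not zero, since $\|w\|_{A_R}\ge R/2$. The bound \eqref{7.2} gives hypothesis (a) of Proposition \ref{liouville} and the first part of (c). Hypothesis (b) follows from \eqref{7.3} and Lemma \ref{eigen}. Finally, \eqref{6.8} is the limit of \eqref{5.3} at the scale $rR$, where $h$ vanishes because $R'\le R$. So $F=0$, which is a contradiction.

\emph{The case of bounded $R$.} Now $R'$ is also bounded, and we may assume that both are constant. On bounded time intervals $G^{\rm ret}$ is bounded uniformly in $L$. Hence $\|\chi_R\Gamma\chi_{R'}\|\ge cM$. We apply \eqref{5.1} to $\Gamma$ in each variable, and we use that $|y(x)|\le C(1+|x|)^2$. For fixed $z=(x,t)$ and $z'=(x',t')$, and for large $L$,
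\begin{equation}\label{7.4}
|\Gamma(z;z')|\le CM(1+|z|)^p(1+|z'|)^p+C(z,z'),
\end{equation}
with a fixed $p$ and a locally bounded $C(z,z')$. So a subsequence of $\Gamma/M$ converges locally uniformly to a function $\kappa(z;z')$ that is not identically zero. It is polynomially bounded, and it solves the homogeneous equation in each variable.

Put $\kappa_0(x,x'):=\kappa(x,0;x',0)$, which is the limit of $\Pi(x,x')/M$. Lemma \ref{unique}, used in each variable, shows that $\kappa_0$ is not identically zero. We divide \eqref{4.4} by $M^2$, for $g$ with compact support, and we pass to the limit. We find that the continuous kernel $-\kappa_0(x,x')\kappa_0(x',x)$ is positive semidefinite. Its diagonal is $-\kappa_0(x,x)^2\le0$. So the diagonal vanishes, and by the Cauchy-Schwarz inequality
\begin{equation}\label{7.5}
\kappa_0(x,x')\,\kappa_0(x',x)=0,\qquad x,x'\in\Omega .
\end{equation}
On the other hand, there is an open interval $I$ such that $\kappa_0(\cdot,x')$ is not identically zero for any $x'\in I$. By Lemma \ref{unique} these functions do not vanish on any open interval. Thus $\{\kappa_0\ne0\}$ is open and dense in $I\times I$, and so is its reflection in the diagonal. The two sets intersect, and this contradicts \eqref{7.5}. \bull

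\subsection{The asymptotics on the diagonal}

\begin{prop}\label{diagonal}
Let $x\in\Omega$, $|x|<b$. For all large $L$, all $s$ and all $t>0$,
\begin{equation}\label{7.6}
|K_s(x,t;x,t)|\le C\,(1+t)^{-1}e^{-ct/\Lambda}.
\end{equation}
If $s$ is fixed, $t\to\infty$ and $t/L\to0$, then
\begin{equation}\label{7.7}
t\,K_s(x,t;x,t)\to-\frac1{4\pi}\,\psi_s(x)\,\Theta(0,s)\,\psi_s(x)^\dagger .
\end{equation}
\end{prop}

\pf For bounded $t$, \eqref{7.6} follows from \eqref{7.4}, since $M$ is bounded. Let $D=[-2,2]\times[1/4,4]$, and let $R\le2\Lambda$ be large. By Theorem \ref{green} the operator $K_s$ has norm at most $CR$ on $L^2(RD)$. We apply \eqref{5.3} in each variable. It shows that the functions
\begin{equation}\label{7.8}
R\,K_s(x,RT;x',RT'),\qquad|x|,|x'|\le b,\quad1/2\le T,T'\le2,
\end{equation}
are uniformly bounded and uniformly Lipschitz. This gives \eqref{7.6} for $t\le2\Lambda$.

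In the same way, \eqref{5.2} with $R=\Lambda$ gives $\|K_s(\Lambda,\Lambda)\|\le C$ on $L^2(\Omega_L)$. Let $t_0\ge2\Lambda$. By \eqref{4.7} and \eqref{4.3}, $\|K_s(t,t')\|\le Ce^{-ct_0/\Lambda}$ when $t$ and $t'$ are within $\Lambda$ of $t_0$. Then \eqref{5.3}, translated in time, completes the proof of \eqref{7.6}.

To prove \eqref{7.7} let $R\to\infty$ with $R/L\to0$. We may assume that $(L,R,0,s)$ is a scaling sequence. By Lemma \ref{weyl}(a) we have $\ell_+=\infty$, and on the line also $\ell_-=\infty$. In both cases $\varpi(rR)/\varpi(R)\to r^\tau$. Take
$$
h(x,t):=g(x)\,\eta(t/R),\qquad w:=G_{0s}h,\qquad w^0:=G_{ss}h,
$$
with real $g\in C_0^\infty(\Omega\cap(-b,b))$ and $\eta\in C_0^\infty(1/2,2)$.

The norm of $h$ is too large for a direct use of \eqref{7.1}, so we first move the source. Let $g_R:=\re(f\alpha)$ on $\{R<y<2R\}$, with $\alpha\in\C$, and $g_R:=0$ elsewhere. Let $u_R$ be the solution of $(H_s-E)u_R=g-g_R$ that vanishes to the left of the support of $g$. We have $\int\overline fg_R\,dx=R\alpha+o(R)\overline\alpha$. By \eqref{3.3} we can choose $\alpha=O(1/R)$ so that $u_R=0$ for $y>2R$. Then $\|g_R\|=O(R^{-1/2})$ and $\|u_R\|=O(R^{1/2})$. Put $v:=u_R\,\eta(t/R)$. As $v$ has compact support, $G_{0s}\LL v=v$, and so
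$$
w=v+G_{0s}(h-\LL v),\qquad\|h-\LL v\|=O(1).
$$
By Theorem \ref{green} and \eqref{5.2}, $w$ satisfies \eqref{7.2} up to a constant factor, and $\|\partial_tw\|_{RD}=O(1)$ for every rectangle $D$.

The source vanishes for $|x|>b$. So the proof of Lemma \ref{compact} gives a holomorphic limit $F$, and only the condition on the positive imaginary axis changes. The incoming and outgoing vectors of $w$ converge to one half of the two columns in \eqref{6.4}. Hence, by \eqref{3.7},
$$
\widehat F(iT-0)-\widehat F(iT+0)=-i\,\eta(T)\,\mathbf g,\quad T>0,\qquad\mathbf g:=\int\psi_s^\dagger g\,dx,
$$
where $iT\mp0$ are the limits from the left and from the right. With $\Theta=\Theta(0,s)$, the function $\zeta^{-\Theta}\widehat F$ has no jump on the negative imaginary axis. We claim that
\begin{equation}\label{7.9}
\widehat F(\zeta)=-\frac1{2\pi}\int\Big(\frac\zeta{iT'}\Big)^{\Theta}\mathbf g\;\frac{\eta(T')}{T'+i\zeta}\,dT' .
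\end{equation}
By Plemelj's formula the right-hand side has the same jump. By \eqref{7.2} and \eqref{3.10}, both sides are $O(r^{\tau-1/2})$ in quadratic mean on $r<|\zeta|<2r$, as $r\to0$ and as $r\to\infty$. Multiply their difference by $\zeta^{-\Theta}$, and take the component along an eigenvector of $\Theta$ with eigenvalue $\theta$. We get a holomorphic function on $\C\setminus\{0\}$ that is $O(|\zeta|^{\tau-\theta-1/2})$ at zero and at infinity. By \eqref{3.10} the exponent lies in $(-1,0)$, so this function vanishes. This proves \eqref{7.9}.

The same argument applies to $w^0$, with $\Theta=0$, and gives a limit $\widehat F^0$. The difference $w^0-w=K_sh$ solves the homogeneous equation for $t>0$. Hence, for $|x|\le b$, the function $(w^0-w)(x,RT)$ converges in $L^2(1/2<T<2)$ to
$$
\frac12\,\psi_s(x)\,(\widehat F^0-\widehat F)(iT)
=-\frac1{4\pi}\,\psi_s(x)\int\frac{I-(T/T')^\Theta}{T'-T}\,\mathbf g\;\eta(T')\,dT' .
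$$
As $g$ and $\eta$ are arbitrary and the functions \eqref{7.8} are equicontinuous,
$$
R\,K_s(x,RT;x',RT')\to-\frac1{4\pi}\,\psi_s(x)\,\frac{I-(T/T')^\Theta}{T'-T}\,\psi_s(x')^\dagger
$$
uniformly. At $T=T'=1$ the quotient equals $\Theta$, and we obtain \eqref{7.7}. \bull

\section{The overlap}
\subsection{The case of maximal multiplicity}

\begin{theorem}\label{main}
Assume \eqref{1.2} and \eqref{1.3}, on the line or on the half line. Then, for almost every $E\in\Sigma$, and with $\theta_j$ as in \eqref{1.6},
$$
\lim_{L\to\infty}\frac{\log|\mathcal A_L(E)|^2}{\log L}=-\sum_{j=1}^n\theta_j^2 .
$$
On the half line the exponent is $\xi(E)^2$. On the line it is
\begin{equation}\label{8.1}
\theta_1^2+\theta_2^2=\frac{\xi(E)^2}2+\frac1{2\pi^2}\arccos^2\Big(\frac12\,e^{i\pi\xi(E)}\Tr\mathcal S(E)\Big).
\end{equation}
\end{theorem}

\pf Let $E$ satisfy Lemma \ref{weyl}(c), so that $\log\Lambda/\log L\to1$. By \eqref{7.6} the ranges $t<1$ and $t>L$ contribute $o(\log L)$ to \eqref{4.8}. In the remaining range put $t=L^\lambda$, $0<\lambda<1$, and write $\Theta_s:=\Theta(0,s)$. By Proposition \ref{diagonal} and dominated convergence,
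$$
\lim_{L\to\infty}\frac{\log|\mathcal A_L(E)|}{\log L}
=\frac1{4\pi}\int_0^1\Tr\Big(\Theta_s\int\psi_s^\dagger V\psi_s\,dx\Big)ds .
$$
By \eqref{3.8}, \eqref{3.10} and the cyclicity of the trace, the integrand is
$$
2i\Tr\Big(\Theta_s\,e^{-2\pi i\Theta_s}\frac d{ds}e^{2\pi i\Theta_s}\Big)=-2\pi\,\frac d{ds}\Tr\Theta_s^2 .
$$
So the limit is $-\frac12\Tr\Theta_1^2$, as claimed. On the line $\theta_{1,2}=-\xi/2\pm\eta$ with $0\le\eta<1/2$. Then $e^{i\pi\xi}\Tr\mathcal S=2\cos2\pi\eta$, which gives \eqref{8.1}. \bull

\begin{corollary}
For almost every $E\in\Sigma$ we have $|\mathcal A_L(E)|^2=L^{-\gamma(E)+o(1)}$ if and only if $|\pi\theta_j|\le\pi/2$ for all $j$. Otherwise the exponent is strictly larger than $\gamma(E)$.
\end{corollary}

\pf The eigenvalues of $|\mathcal S(E)-I|/2$ are $|\sin\pi\theta_j|$. Hence $\gamma(E)=\sum_j{\rm dist}(\theta_j,\Z)^2$. \bull

\subsection{The case of multiplicity one on the line}
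If only one half line carries absolutely continuous spectrum, the other one can act as a reservoir. A weak perturbation can then move a particle across a very high barrier.

\begin{theorem}\label{counter}
Let $\Omega_L=(-L,L)$, and let $V\ge0$ be bounded, nonzero, and supported in $(0,1)$. There is a locally bounded $V_0\ge0$, equal to zero on $(0,\infty)$, with the following properties for almost every $E\in[1,2]$. The absolutely continuous spectrum has multiplicity one at $E$, the scattering phase is at most $\|V\|_{L^1}$ in modulus, and
\begin{equation}\label{8.2}
|\mathcal A_L(E)|\le e^{-L}\qquad\hbox{for arbitrarily large }L .
\end{equation}
\end{theorem}

\pf Put $b_1:=1$ and $V_0:=0$ on $(-b_1,\infty)$. Suppose that $V_0$ has been defined and is bounded on $(-b_k,\infty)$. Provisionally, put $V_0=1/2$ for $x<-b_k-1$ and $V_0=+\infty$ on $(-b_k-1,-b_k)$. For $L>b_k+2$ the box splits into a left and a right box, with Dirichlet conditions.

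The eigenvalues of the left box are given by $\sqrt{\mu-1/2}\,(L-b_k-1)\in\pi\Z$. The $j$-th eigenvalue of the right box is given by $\sqrt\mu\,L+\delta_s(\mu)=\pi j$. Here $\delta_s$ is smooth and independent of $L$, and $\delta_1<\delta_0$ by Sturm's comparison theorem. So $V$ raises the eigenvalues of the right box near $E$ by at least $c_k/L$, for some $c_k>0$.

For all but countably many $E\in[1,2]$, the numbers $\sqrt E$ and $\sqrt{E-1/2}$ are rationally independent. Fix a small $\varepsilon<c_k/2$. By Kronecker's theorem there are arbitrarily large $L$ such that the unperturbed right box has an eigenvalue in $(E-\varepsilon/L,E)$, the left box has one in $(E,E+\varepsilon/L)$, and $E$ is not an eigenvalue. In the presence of $V$, the lowest state with the original numbers of particles in the two boxes is not a ground state, since moving one particle to the left lowers its energy. These numbers are conserved. Hence the unperturbed ground state is orthogonal to every perturbed ground state.

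For fixed $L$ this last property persists for nearby $E$, because $N$ does not change. So there are finitely many lengths $L_i>b_k+2$, and compact sets $\mathcal E_i\subset[1,2]$ free of unperturbed eigenvalues for $L_i$, such that the property holds for $L_i$ on $\mathcal E_i$ and the union of the $\mathcal E_i$ has measure at least $1-2^{-k}$.

Now replace the infinite barrier by a finite one. As its height tends to infinity, the operators in $\Omega_{L_i}$ converge to the decoupled ones in the norm resolvent sense. We fix the height so that $|\mathcal A_{L_i}(E)|\le e^{-L_i}$ for all $i$ and all $E\in\mathcal E_i$. We put $b_{k+1}:=1+\max_iL_i$, and we keep this $V_0$ on $(-b_{k+1},\infty)$. The later steps do not affect the boxes $\Omega_{L_i}$. By the Borel-Cantelli lemma, \eqref{8.2} holds for almost every $E\in[1,2]$.

We have $[1,2]\subset\Sigma_+$. By \eqref{8.2} and Theorem \ref{main}, $\Sigma_-\cap[1,2]$ has measure zero. So, for almost every $E\in[1,2]$, the multiplicity is one and $u_-(E+i0,\cdot)$ is real. The scattering phase is the change that $V$ produces in the Pr\"ufer angle of this solution. On $(0,\infty)$ that angle satisfies $\vartheta'=\sqrt E-V\sin^2\vartheta/\sqrt E$, and so the phase is at most $\|V\|_{L^1}/\sqrt E$ in modulus. \bull

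\end{document}
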